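\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ber}{\mathcal{B}er}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The de Rham/Spencer Double Complex, One Coordinate at a Time]{The de Rham/Spencer Double Complex on a Supermanifold, One Coordinate at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Cacciatori, Noja and Re computes the homology of the universal de Rham and Spencer complexes of a supermanifold and joins them into a double complex. The two spectral sequences of this double complex yield differential forms and integral forms at the first page and, for real and complex supermanifolds, the constant sheaf at the second. We give a short proof of the whole theorem. In a chart, each of the four complexes involved splits as a tensor product. Apart from the ordinary de Rham complex, the only non-trivial factors are multiplication by $u$ and differentiation on the polynomials in one variable $u$. All four homologies can then be read off from a single lemma, with no homotopy operator to construct and no passage to symbols.
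\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent A supermanifold $\M$ with odd directions carries two complexes in place of the classical de Rham complex. The complex $\Omega^\bullet$ of differential forms begins with the structure sheaf $\OO$ and has no last term. The complex $\Sigma^\bullet$ of integral forms ends with the Berezinian sheaf $\Ber(\M)$ and has no first term \cite{BL} \cite{Manin}. Cacciatori, Noja and Re \cite{CNR} obtain both from one double complex, built out of forms, polyvector fields and the sheaf $\DD$ of differential operators. The aim of this paper is a simpler proof of their main result. Its four parts are Theorems \ref{thm:dR}, \ref{thm:Sp}, \ref{thm:page1} and \ref{thm:page2} below.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\M$ be a real, complex or algebraic supermanifold, with ground field $\K$.
\begin{enumerate}[leftmargin=*]
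\item The universal de Rham complex $(\Omega^\bullet\otimes_\OO\DD,D)$ has homology canonically isomorphic to $\Ber(\M)$.
\item The universal Spencer complex $(\DD\otimes_\OO(\Omega^\bullet)^*,\delta)$ has homology canonically isomorphic to $\OO$.
\item The differentials $D$ and $\delta$ make $\Omega^\bullet\otimes_\OO\DD\otimes_\OO(\Omega^\bullet)^*$ into a double complex. The first pages of its two spectral sequences $E^\Omega_r$ and $E^\Sigma_r$ are isomorphic, as complexes, to $\Omega^\bullet$ and $\Sigma^\bullet$ respectively.
\item If $\M$ is real or complex, then $E_2^\Omega=E_\infty^\Omega$ and $E_2^\Sigma=E_\infty^\Sigma$ are both isomorphic to the constant sheaf $\K_\M$.
\end{enumerate}
\end{theorem}

\noindent There are thus four homologies to compute, and the earlier treatments known to us handle them separately. In \cite{CNR} (see also \cite{Noja}) the operator $\delta$ is defined in coordinates and proved invariant by a calculus of Lie derivatives. Three homotopies are then constructed, the last being an integral operator whose weight depends on the monomial it acts on, and the fourth homology is quoted. Penkov \cite{Penkov}, to whom (1) goes back, compares the two kinds of forms through the theory of $\DD$-modules. Spencer and de Rham complexes are reduced to Koszul complexes by filtrations in \cite{Pimenov} and \cite{Polishchuk}.

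The closest earlier work is that of Verbovetsky \cite{Verb}, see also \cite{KV}. There the differentials are compositions with $d$, and the double complex already appears \cite[\S 3.3]{Verb}. He proves (1) for smooth supermanifolds by separating even from odd coordinates, quoting the even case and passing to symbols and Koszul complexes in the odd case. He quotes (2), and he relates integral forms to differential forms by comparing the two spectral sequences. Such a comparison is not automatic in the presence of odd directions, since the diagonals of the double complex are then infinite. We take two things from \cite{Verb} \cite{KV}: the description of the differentials by composition, and the way the Berezinian of the Jacobian is recognized in Theorem \ref{thm:dR}.

Our simplification is that the four computations are one and the same. Once functions are written on the appropriate side, each complex is already a tensor product in a chart, without passing to a graded object. A coordinate contributes the polynomials $\K[u,\eps]$ in an even variable $u$ and an odd variable $\eps$, with the following differential, up to sign.
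\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{complex} & \text{even coordinates } z & \text{odd coordinates } \theta\\ \hline
\Omega^\bullet\otimes_\OO\DD & u\eps \ \text{ on } \K[\partial_z,dz] & u\eps\ \text{ on } \K[d\theta,\partial_\theta]\\
\DD\otimes_\OO(\Omega^\bullet)^* & u\partial_\eps\ \text{ on } \K[\partial_z,\pi\partial_z] & \eps\partial_u\ \text{ on } \K[\pi\partial_\theta,\partial_\theta]\\
\Omega^\bullet & \text{ordinary de Rham complex} & u\partial_\eps\ \text{ on } \K[d\theta,\theta]\\
\Sigma^\bullet & \text{ordinary de Rham complex} & \partial_u\partial_\eps\ \text{ on } \K[\pi\partial_\theta,\theta]
\end{array}
\]
Each polynomial entry is just the map $u$ or $\partial_u$ from $\K[u]$ to itself, so its homology is a line (Lemma \ref{lem:key}). This fact replaces the homotopies, the symbol filtrations, the exactness of Koszul and Spencer complexes and the Poincar\'e lemma for superforms. In particular, the Poincar\'e lemma for integral forms is no harder than the other three statements. Beyond the definitions, the proof of Theorem \ref{thm:main} uses only the K\"unneth formula over a field and the Poincar\'e lemma on ordinary manifolds.

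K\"unneth arguments for individual complexes are familiar: see \cite{CKP} for differential forms and \cite{SS} for the Koszul complex. The homology of multiplication by an odd symplectic form, which is the shape of the first row, is computed in \cite{Severa}. Trading multiplication by a variable for differentiation is the usual passage from differential to integral forms \cite{Witten}.

\section{Preliminaries: Definitions and a Lemma}

\noindent Our conventions are those of \cite{CNR}, and \cite{Manin} is a general reference. Let $\M$ have dimension $p|q$. The field $\K$ is $\mathbb{R}$ or $\mathbb{C}$, or any field of characteristic zero in the algebraic case. Unadorned tensor products are over $\K$, we write $\K[\,\cdots]$ for a free supercommutative algebra, and $|\cdot|$ is the total parity.

Let $x=z_1,\dots,z_p|\theta_1,\dots,\theta_q$ be local coordinates, \'etale in the algebraic case, and put $\partial_a=\partial_{x_a}$. The differential $d$ is odd. Hence the basis $dx_a$ of $\Omega^1$ and the dual basis $\pi\partial_a$ of $\Pi\mathcal{T}_\M$ have parity $|x_a|+1$. Forms and polyvector fields are the sections of $\Omega^j=S^j\Omega^1$ and $(\Omega^j)^*=S^j\Pi\mathcal{T}_\M$. If $\OO_0$ denotes the ordinary functions of $z$, then in the chart multiplication gives identifications of sheaves of vector spaces
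\begin{equation}\label{eq:local}
\begin{gathered}
\OO=\OO_0\otimes\K[\theta],\qquad \Omega^\bullet=\K[dx]\otimes\OO,\qquad (\Omega^\bullet)^*=\OO\otimes\K[\pi\partial],\\
\DD=\OO\otimes\K[\partial]=\K[\partial]\otimes\OO .
\end{gathered}
\end{equation}
We call the elements of $\K[dx]$, $\K[\pi\partial]$ and $\K[\partial]$ \emph{constant}.

On forms and on polyvector fields, the Lie derivative $L_a$ is the derivation which extends $\partial_a$ and kills the constant elements. Thus $d=\sum_a dx_aL_a$. The contraction $\langle\omega,\tau\rangle$ makes polyvector fields a left module over forms. Here $\iota_a=\langle dx_a,\cdot\,\rangle$ is the derivation which kills $\OO$ and has $\iota_a(\pi\partial_b)=(-1)^{|x_a|+1}\delta_{ab}$, and it commutes with $L_a$. For $\omega$ and $\tau$ of the same degree $j$, put $\tau(\omega)=(-1)^{|\omega||\tau|}\langle\omega,\tau\rangle$. The monomial bases are dual up to non-zero integers, so $(\Omega^j)^*$ is indeed the dual of the right $\OO$-module $\Omega^j$. In this notation the module property and the Leibniz rule read
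\begin{equation}\label{eq:rules}
\tau(dx_a\,\omega)=(-1)^{|\tau|(|x_a|+1)}(\iota_a\tau)(\omega),\qquad
\partial_a(\tau(\omega))=(L_a\tau)(\omega)+(-1)^{|\tau||x_a|}\tau(L_a\omega).
\end{equation}

The \emph{Berezinian sheaf} $\Ber(\M)$ is the right $\OO$-module freely generated in each chart by a section $\varphi(x)$ of parity $p+q$, with the transition rule
\begin{equation}\label{eq:ber}
\varphi(x')=\varphi(x)\,\frac{\det J_{00}}{\det(J_{11}-J_{10}J_{00}^{-1}J_{01})},\qquad
J=(\partial_ax'_b)=\begin{pmatrix}J_{00}&J_{01}\\ J_{10}&J_{11}\end{pmatrix}.
\end{equation}
The fraction is the Berezinian of $J$. This is the classical definition; for the equivalent one by Koszul homology, recalled in \cite{CNR}, see \cite{Manin} \cite{NojaRe}. The \emph{integral forms} are the sections of $\Sigma^{p-j}=\Ber(\M)\otimes_\OO(\Omega^j)^*$. Their differential is given, for $f\in\OO$ and $\tau$ constant, by
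\begin{equation}\label{eq:int}
\delta_\Sigma(\varphi(x)f\otimes\tau)=-\sum_a(-1)^{|x_a||f|+|\tau|}\,\varphi(x)\,\partial_a(f)\otimes\iota_a\tau .
\end{equation}
We need not assume that \eqref{eq:int} is independent of the chart, as this follows from the proof of Theorem \ref{thm:page1}.

\begin{definition}[Virtual Superforms as Operators]\label{def:V}
Put $\V^{i,j}=\Omega^i\otimes_\OO\DD\otimes_\OO(\Omega^j)^*$. We let $\omega\otimes F\otimes\tau\in\V^{i,j}$ act on $j$-forms by $\eta\mapsto\omega\,F(\tau(\eta))$.
\end{definition}

\noindent In local bases of $\Omega^i$ and $\Omega^j$, a section of $\V^{i,j}$ is a matrix with entries in $\DD$, acting on columns of functions. So $\V^{i,j}$ is the sheaf of differential operators $\Omega^j\to\Omega^i$. Such operators can be composed, and $d$ is one of them.

All our homologies will come from the following Lemma.

\begin{lemma}[Elementary Complexes]\label{lem:key}
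Let $u$ be an even and $\eps$ an odd variable. Each of the operators
\[
u\eps,\qquad u\partial_\eps,\qquad \eps\partial_u,\qquad \partial_u\partial_\eps
\]
on $\K[u,\eps]$ has square zero and one-dimensional homology, spanned respectively by $\eps,\ 1,\ 1,\ \eps$.
\end{lemma}

\begin{proof}
Each operator kills one summand of $\K[u]\oplus\K[u]\eps$ and maps the other into it by $u$ or by $\partial_u$. On $\K[u]$, the map $u$ is injective with cokernel spanned by $1$, and $\partial_u$ is surjective with kernel spanned by $1$.
\end{proof}

\noindent We combine this, on stalks, with the K\"unneth formula $H(C\otimes C')=H(C)\otimes H(C')$. It holds for all super vector spaces with an odd differential, since each of them is the direct sum of its homology and a contractible summand. Note that multiplying an odd differential by $-1$, or by the parity operator $(-1)^{|\cdot|}$, changes neither its kernel nor its image.

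\section{Homology of the Universal de Rham Complex}

\begin{definition}[The Operator $D$]
For $P\in\V^{\bullet,0}=\Omega^\bullet\otimes_\OO\DD$ we put $D(P)=d\circ P$.
\end{definition}

\noindent This operator is globally defined, right $\DD$-linear and of square zero. The Leibniz rule for $d(\omega\,F(f))$ gives
\begin{equation}\label{eq:D}
D(\omega\otimes F)=d\omega\otimes F+\sum_a(-1)^{|\omega||x_a|}dx_a\,\omega\otimes\partial_a\circ F,
\end{equation}
which is the formula defining $D$ in \cite{CNR}.

\begin{theorem}[The Berezinian from $D$]\label{thm:dR}
The homology of $(\V^{\bullet,0},D)$ lies in degree $p$. There is a canonical isomorphism from $\Ber(\M)$ onto it, which sends $\varphi(x)$ to the class of
\[
m(x)=dz_1\cdots dz_p\otimes\partial_{\theta_1}\cdots\partial_{\theta_q}.
\]
\end{theorem}

\begin{proof}
Write functions on the right, so that $\V^{\bullet,0}=\K[dx,\partial]\otimes\OO$ by \eqref{eq:local}. By \eqref{eq:D} with $\omega$ constant, $D$ is multiplication by $\sum_adx_a\partial_a$ on the first factor. The complex is therefore the tensor product of the spaces $\K[\partial_{z_i},dz_i]$ and $\K[d\theta_\alpha,\partial_{\theta_\alpha}]$, each with differential $u\eps$, and of $\OO$ with zero differential. By Lemma \ref{lem:key} its homology is the free right $\OO$-module on the product of the odd variables, which is $m(x)$.

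It remains to change coordinates. Every monomial of a boundary contains an even variable $\partial_{z_i}$ or $d\theta_\alpha$. So the class of a cycle is $[m(x)]g$, where $g$ is the coefficient of $m(x)$ in that cycle. To find this coefficient in $m(x')$, substitute
\[
dx'_b=\sum_adx_a\,J_{ab},\qquad \partial_{x'_b}=\sum_a(J^{-1})_{ba}\,\partial_a .
\]
Moving the functions to the right only creates extra terms of order less than $q$, and these do not involve $m(x)$. The $dz$'s anticommute and so do the $\partial_\theta$'s. Hence the coefficient is $\det J_{00}$ times the determinant of the lower right block of $J^{-1}$. That block is $(J_{11}-J_{10}J_{00}^{-1}J_{01})^{-1}$, so the classes $[m(x)]$ obey the rule \eqref{eq:ber}.
\end{proof}

\noindent For later use, note that $m(x)\circ\partial_a$ is a cycle in which $m(x)$ has coefficient zero. Thus
\begin{equation}\label{eq:kill}
[m(x)\circ\partial_a]=0\quad\text{for every }a.
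\end{equation}

\section{Homology of the Universal Spencer Complex}

\begin{definition}[The Operator $\delta$]
For $P\in\V^{0,\bullet}=\DD\otimes_\OO(\Omega^\bullet)^*$ we put $\delta(P)=P\circ d$.
\end{definition}

\noindent This operator maps $\V^{0,j}$ to $\V^{0,j-1}$ and vanishes for $j=0$. It is globally defined, left $\DD$-linear and of square zero. The next Lemma recovers the formula defining $\delta$ in \cite{CNR}, signs included.

\begin{lemma}\label{lem:delta}
In any chart, for $F\in\DD$ and $\tau\in(\Omega^\bullet)^*$,
\begin{equation}\label{eq:delta}
\delta(F\otimes\tau)=(-1)^{|\tau|}\sum_a\big(F\circ\partial_a\otimes\iota_a\tau-F\otimes\iota_aL_a\tau\big).
\end{equation}
\end{lemma}

\begin{proof}
Apply the first rule in \eqref{eq:rules} to $\tau$ and the second to $\iota_a\tau$. Since $|\iota_a\tau||x_a|\equiv|\tau||x_a|$ modulo $2$, we get
\[
\tau\circ d=\sum_a(-1)^{|\tau|(|x_a|+1)}(\iota_a\tau)\circ L_a=(-1)^{|\tau|}\sum_a\big(\partial_a\circ(\iota_a\tau)-L_a\iota_a\tau\big).
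\]
Now use $L_a\iota_a=\iota_aL_a$ and compose with $F$.
\end{proof}

\begin{theorem}[The Structure Sheaf from $\delta$]\label{thm:Sp}
The homology of $(\V^{0,\bullet},\delta)$ lies in degree $0$, and $P\mapsto P(1)$ maps it isomorphically onto $\OO$.
\end{theorem}

\begin{proof}
This time write functions on the left, so that $\V^{0,\bullet}=\OO\otimes\K[\partial,\pi\partial]$. For constant $\tau$ the last term of \eqref{eq:delta} vanishes. So $\delta(P)=(-1)^{|P|}\big(\sum_a\partial_a\iota_a\big)P$, where the odd operator $\partial_a\iota_a$ acts on the factor $\K[\partial,\pi\partial]$, with the sign rule, and $\partial_a$ stands for multiplication by that variable. Up to the parity operator, the complex is thus the tensor product of $\OO$ with zero differential, of the spaces $\K[\partial_{z_i},\pi\partial_{z_i}]$ with differential $-u\partial_\eps$, and of the spaces $\K[\pi\partial_{\theta_\alpha},\partial_{\theta_\alpha}]$ with differential $\eps\partial_u$. By Lemma \ref{lem:key} its homology is $\OO\otimes1$. The globally defined map $P\mapsto P(1)$ kills boundaries, because $d1=0$, and sends $f\otimes 1$ to $f$.
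\end{proof}

\section{The Double Complex and its Spectral Sequences}

\begin{definition}[The Operators $\hat D$ and $\hat\delta$]
We give $\V^{i,j}$ total degree $i-j$, and for $P\in\V^{i,j}$ we put
\[
\hat D(P)=d\circ P,\qquad \hat\delta(P)=(-1)^{|P|}P\circ d .
\]
\end{definition}

\noindent For $P=\omega\otimes F\otimes\tau$ these are $D(\omega\otimes F)\otimes\tau$ and $(-1)^{|P|}\omega\otimes\delta(F\otimes\tau)$, as in \cite{CNR}. The spectral sequence $E^\Omega_r$ starts with the homology of $\hat\delta$, and $E^\Sigma_r$ starts with that of $\hat D$.

\begin{theorem}[Differential and Integral Forms at Page One]\label{thm:page1}
The triple $(\V^{\bullet,\bullet},\hat D,\hat\delta)$ is a double complex, and
\begin{enumerate}
\item $(E^\Omega_1,d^\Omega_1)\cong(\Omega^\bullet,d)$;
\item $(E^\Sigma_1,d^\Sigma_1)\cong(\Sigma^\bullet,\delta_\Sigma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
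Both operators have square zero because $d$ has, and $\hat D\hat\delta P=(-1)^{|P|}d\circ P\circ d=-\hat\delta\hat DP$. Tensoring with the locally free sheaves $\Omega^i$ and $(\Omega^j)^*$ commutes with homology, so the two previous sections apply.
\begin{enumerate}[leftmargin=*]
\item By Theorem \ref{thm:Sp}, $E_1^\Omega$ lies in $j=0$ and $P\mapsto P(1)$ identifies it with $\Omega^\bullet$. The induced differential is $d$, since $(d\circ P)(1)=d(P(1))$.
\item By Theorem \ref{thm:dR}, $E_1^\Sigma$ lies in $i=p$ and equals $\Ber(\M)\otimes_\OO(\Omega^\bullet)^*$. For $\tau$ constant, the section $s=\varphi(x)f\otimes\tau$ is represented by $P=m(x)\circ f\otimes\tau$. We have $f\circ\partial_a=(-1)^{|x_a||f|}(\partial_a\circ f-\partial_a(f))$, so \eqref{eq:delta} and \eqref{eq:kill} give
\[
[P\circ d]=(-1)^{|\tau|}\sum_a[m(x)\circ f\circ\partial_a]\otimes\iota_a\tau
=-\sum_a(-1)^{|x_a||f|+|\tau|}\varphi(x)\,\partial_a(f)\otimes\iota_a\tau .
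\]
This is \eqref{eq:int}, and so $d_1^\Sigma s=(-1)^{|s|}\delta_\Sigma s$. The automorphism $s\mapsto(-1)^{j|s|+j(j-1)/2}s$ of $\Sigma^{p-j}$ turns $d_1^\Sigma$ into $\delta_\Sigma$. \qedhere
\end{enumerate}
\end{proof}

\noindent For the second page we need the ordinary Poincar\'e lemma: the complex of sheaves $\Omega_0^\bullet=\K[dz]\otimes\OO_0$ of smooth or holomorphic forms in the even variables has homology $\K\cdot1$.

\begin{theorem}[The Constant Sheaf at Page Two]\label{thm:page2}
Let $\M$ be real or complex. Then
\begin{enumerate}
\item $E_2^\Omega=E_\infty^\Omega\cong\K_\M$, generated by $1\in\Omega^0$;
\item $E_2^\Sigma=E_\infty^\Sigma\cong\K_\M$, generated by the global section of $\Sigma^0$ given in each chart by
\[
s(x)=\varphi(x)\,\theta_1\cdots\theta_q\otimes\nu,\qquad \nu=\pi\partial_{z_1}\cdots\pi\partial_{z_p}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to compute $E_2$, because a page which lies in a single bidegree admits no further differentials.
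\begin{enumerate}[leftmargin=*]
\item In a chart, $\Omega^\bullet$ is the tensor product of $\Omega_0^\bullet$ and of the spaces $\K[d\theta_\alpha,\theta_\alpha]$ with differential $u\partial_\eps$. By Lemma \ref{lem:key} its homology is $\K\cdot1$.

\item Identify $\Sigma^\bullet$ with $\OO\otimes\K[\pi\partial]$ by dropping $\varphi(x)$. Then \eqref{eq:int} reads
\[
\delta_\Sigma(f\tau)=-(-1)^{|f\tau|}\sum_a\iota_aL_a(f\tau),
\]
so we may work with the differential $\sum_a\iota_aL_a$. This complex is the tensor product of $\OO_0\otimes\K[\pi\partial_z]$ and of the spaces $\K[\pi\partial_{\theta_\alpha},\theta_\alpha]$ with differential $\partial_u\partial_\eps$. The bijection $\omega\mapsto\langle\omega,\nu\rangle$ from $\Omega_0^\bullet$ to the first factor turns $dz_iL_i$ into $\iota_iL_i$, so that factor has homology $\K\cdot\nu$. By Lemma \ref{lem:key} the others have homology $\K\cdot\theta_\alpha$. Hence the homology of $\Sigma^\bullet$ in the chart is $\K\cdot s(x)$.

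We check that $s(x')=s(x)$, so that this locally constant sheaf is constant. Let $\mathcal N$ be the ideal generated by the odd functions. Since $\theta'_\alpha\equiv\sum_\beta\theta_\beta(J_{11})_{\beta\alpha}$ modulo $\mathcal N^2$ and $\mathcal N^{q+1}=0$, we have $\theta'_1\cdots\theta'_q=\theta_1\cdots\theta_q\det J_{11}$. This product annihilates $\mathcal N$, so the other two factors of $s(x')$ may be computed modulo $\mathcal N$, where $J_{01}$ and $J_{10}$ vanish. There $\varphi(x')=\varphi(x)\det J_{00}/\det J_{11}$ and $\nu'=\nu/\det J_{00}$. The determinants cancel. \qedhere
\end{enumerate}
\end{proof}

\noindent This completes the proof of Theorem \ref{thm:main}. Convergence at page two is understood there as in \cite{CNR}, namely as $E_2=E_\infty$. We add that the two spectral sequences also have a common abutment, although the diagonals of $\V^{\bullet,\bullet}$ are infinite for $q>0$.

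\begin{corollary}[Homology of the Total Complex]
Let $\M$ be real or complex, and let $T^n=\bigoplus_{i-j=n}\V^{i,j}$, with differential $\hat D+\hat\delta$. Then $H(T)\cong\K_\M$, in degree $0$, and both spectral sequences abut to it.
\end{corollary}

\begin{proof}
The spectral sequence of a filtration which is exhaustive and bounded below converges \cite[Theorem 5.5.1]{Weibel}. This applies on stalks to the filtration of $T$ by the subcomplexes $j\le k$, which gives $E_r^\Sigma$. So $H(T)$ lies in degree $0$ and has one-dimensional stalks.

The map $P\mapsto P(1)$, extended by zero for $j>0$, is a morphism of complexes $T\to\Omega^\bullet$. It respects the filtrations by $i$ and induces the isomorphism of Theorem \ref{thm:page1}(1) on first pages. It is therefore enough to show that it is a quasi-isomorphism, that is, that $1$ lifts locally to a cycle of $T$. In a chart, let $e_j\colon\Omega^j\to\Omega^j$ set all $\theta_\alpha$ and $d\theta_\alpha$ to zero. These maps are even differential operators, since $e_0=\prod_\alpha(1-\theta_\alpha\partial_{\theta_\alpha})$. They satisfy $d\circ e_j=e_{j+1}\circ d$ and vanish for $j>p$. The finite sum $\sum_j(-1)^je_j$ is the required cycle.
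\end{proof}

\begin{remark}[The Algebraic Case at Page Two]
The ordinary Poincar\'e lemma is the only analytic input above. For an algebraic supermanifold, the factorizations in the proof of Theorem \ref{thm:page2} still identify both second pages, in each chart, with the homology of $\Omega_0^\bullet$. Compare \cite{Penkov} \cite{Polishchuk}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BL} I.N. Bernstein, D.A. Leites, \emph{Integral forms and the Stokes formula on supermanifolds}, Funct. Anal. Appl. \textbf{11} (1977), 45--47.

\bibitem{CNR} S.L. Cacciatori, S. Noja, R. Re, \emph{The universal de Rham/Spencer double complex on a supermanifold}, Doc. Math. \textbf{27} (2022), 489--518; arXiv:2004.10906.

\bibitem{CKP} T. Covolo, S. Kwok, N. Poncin, \emph{Differential calculus on $\mathbb{Z}_2^n$-supermanifolds}, arXiv:1608.00949.

\bibitem{KV} J. Krasil'shchik, A. Verbovetsky, \emph{Homological methods in equations of mathematical physics}, arXiv:math/9808130.

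\bibitem{Manin} Yu.I. Manin, \emph{Gauge Field Theory and Complex Geometry}, Springer (1988).

\bibitem{Noja} S. Noja, \emph{On the geometry of forms on supermanifolds}, arXiv:2111.12841.

\bibitem{NojaRe} S. Noja, R. Re, \emph{A note on super Koszul complex and the Berezinian}, arXiv:2012.02739.

\bibitem{Penkov} I.B. Penkov, \emph{$\mathcal{D}$-modules on supermanifolds}, Invent. Math. \textbf{71} (1983), 501--512.

\bibitem{Pimenov} S. Pimenov, \emph{Monadicity of localization for Lie super-algebras $\mathfrak{gl}(m,n)$}, arXiv:2110.00802.

\bibitem{Polishchuk} A. Polishchuk, \emph{De Rham cohomology for supervarieties}, arXiv:2305.01858.

\bibitem{SS} D. S\'anchez G\'omez, F. Sancho de Salas, \emph{On Koszul complex of a supermodule}, arXiv:2401.14790.

\bibitem{Severa} P. \v{S}evera, \emph{On the origin of the BV operator on odd symplectic supermanifolds}, Lett. Math. Phys. \textbf{78} (2006), 55--59.

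\bibitem{Verb} A. Verbovetsky, \emph{Lagrangian formalism over graded algebras}, J. Geom. Phys. \textbf{18} (1996), 195--214; arXiv:hep-th/9407037. Section numbers refer to the arXiv version.

\bibitem{Weibel} C.A. Weibel, \emph{An Introduction to Homological Algebra}, Cambridge University Press (1994).

\bibitem{Witten} E. Witten, \emph{Notes on supermanifolds and integration}, Pure Appl. Math. Q. \textbf{15} (2019), 3--56.

\end{thebibliography}

\end{document}
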